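\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\CC}{\mathbf C}
\newcommand{\VV}{\mathbf V}
\newcommand{\M}{\mathbf M}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\fv}{\mathrm{fv}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\Diag}{\mathrm{Diag}}
\newcommand{\bang}{{!}}
\newcommand{\kw}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\vl}{\vec\ell}
\newcommand{\vk}{\vec k}
\newcommand{\tleq}{\trianglelefteq}
\newcommand{\sleq}{\sqsubseteq}

\title{Three Rules for a Linear/Non-linear Lambda Calculus:\\
Soundness and Adequacy for a Language of String Diagrams}
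\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lindenhovius, Mislove and Zamdzhiev showed that linear/non-linear (LNL) models
with an algebraically compact exponential are sound for Proto-Quipper-M with
general recursion, and that the standard domain model is adequate for the
fragment without diagrams. We give short proofs of both theorems. The twenty
typing rules reduce to three, and a single induction over these yields both
independence of derivations and the substitution lemma. No enriched category
theory is needed. For adequacy, we apply the logical relation to finite
truncations of the semantics and take the limit last, so the relation never has
to be shown closed under suprema.
\end{abstract}

\section{Introduction}

Quantum circuits, Petri nets and signal flow graphs can all be drawn as string
diagrams, that is, as morphisms of a symmetric monoidal category. Large diagrams
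are produced by programs, and one wants to know that the diagram a program
builds is the one it denotes. Rios and Selinger~\cite{RS} introduced the
language Proto-Quipper-M to study this question. Lindenhovius, Mislove and
Zamdzhiev~\cite{LMZ}, who call it the ECLNL calculus, added general recursion
and gave it an abstract categorical semantics.

Their main theorem \cite[Theorem 4.3]{LMZ} says that typing judgements have
well-defined denotations, and that evaluation is free of errors and preserves
types and denotations. They also prove computational adequacy for the
diagram-free fragment, the CLNL calculus \cite[Theorem 4.18]{LMZ}. In this paper
we look for the least machinery that proves these two results.

\paragraph{Our Results.}
Section~\ref{sec:model} recalls the models. Their enrichment can be left out,
and only two equations about recursion are needed.

In Section~\ref{sec:calculus} we prove the main theorem for every model
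(Theorem~\ref{thm:main}). Each term is a name, an \emph{operation}, which
composes with a fixed morphism, or a \emph{binder}, which acts on morphisms
naturally in the context. Independence of derivations and the substitution
lemma, usually separate inductions over all the typing rules, then become one
equation with a three-case proof (Lemma~\ref{lem:key}). The constants of the
language are left unspecified in~\cite{LMZ}; Remark~\ref{rem:constants} says
what must be assumed about them.

In Section~\ref{sec:adequacy} we prove adequacy (Theorem~\ref{thm:adequacy}).
A denotation is the supremum of its truncations, so if it is not $\bot$, then
some truncation is not $\bot$. It is therefore enough to relate programs to
truncations. This removes the admissibility lemma and Scott induction, and the
proof works in any non-degenerate ordered model. We also note that adequacy
fails once diagrams can be boxed.

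\paragraph{Related Work.}
The models are due to Benton~\cite{Benton}, and their treatment of recursion to
Benton and Wadler~\cite{BW}, using Freyd's algebraic compactness~\cite{Freyd}.
The identification of boxed diagrams with $\bang(T\multimap U)$ is already
in~\cite{RS}. Soundness is stated without proof in~\cite{LMZ} (see~\cite{LMZ23}
for a later account), and diagram-free relatives are treated in~\cite{FPC,Zam}.
We keep the usual outline, in which values of intuitionistic type can be copied
and hence substituted. Treating all term formers at once is an idea from the
theory of binding signatures~\cite{FPT,FR}.

Our logical relation is Plotkin's~\cite{Plotkin85}, as adapted in~\cite{LMZ}.
The proofs in~\cite{LMZ,FPC} need it to be closed under suprema. At a tensor
type this means recovering chains in the factors from a chain of tensors, and
\cite{FPC}, which also covers recursive types, assumes that $\otimes$ reflects
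the order. Zamdzhiev~\cite[Theorem 26]{Zam} states adequacy without that
assumption and refers to standard techniques for the proof, so we do not claim
the generality as new. Bounding the number of unfoldings also goes back to
Plotkin~\cite{Plotkin77}, and is used for quantum and reversible languages
in~\cite{PSV,CLV}. Those two papers introduce a finitary language, prove that it
normalises, and transfer termination back to the original language. We bound
only the denotation, so there is no second language and no transfer.

\section{The categorical model}\label{sec:model}

\begin{definition}[\cite{Benton,LMZ}]
A \emph{model} consists of a cartesian closed category $\VV$ and a symmetric
monoidal closed category $\CC$, both with finite coproducts; a symmetric
monoidal adjunction $F\dashv G$ with $F:\VV\to\CC$; and a strong symmetric
monoidal functor $E:\M\to\CC$ from a symmetric monoidal category of diagrams.
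We write $\bang=FG$, and $\eta,\epsilon$ for the unit and counit. In a
\emph{model with recursion}, each functor $W\otimes\bang(-)$ has an initial
algebra $\omega_W:W\otimes\bang\Omega_W\to\Omega_W$ whose inverse is a final
coalgebra.
\end{definition}

We suppress the structural isomorphisms of $\CC$. The left adjoint $F$ is strong
symmetric monoidal~\cite{Benton} and preserves coproducts. An object is
\emph{intuitionistic} if it comes with an isomorphism to some $FX$. This is so
for $I$, $0$ and $\bang A$, and for tensors and sums of intuitionistic objects.
A morphism between such objects is \emph{intuitionistic} if it has the form $Fh$
under these isomorphisms.

The diagonals and terminal maps of $\VV$ make each intuitionistic object $\Phi$
a cocommutative comonoid $(\Phi,\Delta,\diamond)$, and each intuitionistic
morphism a homomorphism. For $f:\Phi\to A$, the morphism
$f^\dagger=\bang f\circ F\eta:\Phi\to\bang A$ is $F$ applied to the transpose of
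$f$. Hence
\begin{equation}\label{eq:dagger}
f^\dagger\text{ is intuitionistic},\qquad \epsilon\circ f^\dagger=f,\qquad
f^\dagger\circ h=(f\circ h)^\dagger\ \text{ for intuitionistic }h.
\end{equation}

\paragraph{Extension with recursion.}
For $f:\Phi\otimes\bang A\to A$, initiality and finality give unique morphisms
$\sigma_f:\Omega_\Phi\to A$ and $\gamma_\Phi:\Phi\to\Omega_\Phi$ such that
\begin{equation}\label{eq:hylo}
\sigma_f\circ\omega_\Phi=f\circ(\id\otimes\bang\sigma_f),\qquad
\gamma_\Phi=\omega_\Phi\circ(\id\otimes\gamma_\Phi^\dagger)\circ\Delta .
\end{equation}
Recursion is interpreted in~\cite{LMZ} by $\fix f=\sigma_f\circ\gamma_\Phi$.
For $g:\Phi\to A$, put $K_f(g)=f\circ(\id\otimes g^\dagger)\circ\Delta$.

\begin{lemma}\label{lem:fix}
(a) $\fix f=K_f(\fix f)$.
(b) $(\fix f)\circ h=\fix(f\circ(h\otimes\id))$ for intuitionistic
$h:\Psi\to\Phi$.
\end{lemma}
\begin{proof}
For (a), compose the second equation of \eqref{eq:hylo} with $\sigma_f$ and use
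the first. For (b), let
$u=\sigma_{\omega_\Phi\circ(h\otimes\id)}:\Omega_\Psi\to\Omega_\Phi$. By
initiality, $\sigma_f\circ u=\sigma_{f\circ(h\otimes\id)}$. By finality, applied
to the coalgebra $(h\otimes\id^\dagger)\circ\Delta:\Psi\to\Phi\otimes\bang\Psi$,
the equation
\[g=\omega_\Phi\circ(h\otimes g^\dagger)\circ\Delta\]
has only one solution. Now $u\circ\gamma_\Psi$ is a solution by (a), and
$\gamma_\Phi\circ h$ is a solution by \eqref{eq:dagger}, \eqref{eq:hylo} and
$\Delta\circ h=(h\otimes h)\circ\Delta$. So the two are equal, and composing
with $\sigma_f$ gives (b).
\end{proof}

\section{An alternative presentation of the ECLNL calculus}\label{sec:calculus}

Fix a model. If it is not a model with recursion, omit $\kw{rec}$ throughout.

\subsection{Syntax and Semantics}

The types, the intuitionistic types and the $\M$-types are, respectively,
\begin{align*}
A,B&::=\alpha\mid 0\mid A+B\mid I\mid A\otimes B\mid A\multimap B\mid\bang A\mid\Diag(T,U),\\
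P,R&::=0\mid P+R\mid I\mid P\otimes R\mid\bang A\mid\Diag(T,U),\\
T,U&::=\alpha\mid I\mid T\otimes U.
\end{align*}
A wire type $\alpha$ denotes the image under $E$ of a given object of $\M$, the
connectives denote themselves, and
$\sem{\Diag(T,U)}=\bang(\sem T\multimap\sem U)$. In~\cite{LMZ} this last object
is $F$ of an enriched hom-object, which is identified with ours through $F$ of
an isomorphism in $\VV$. The semantics uses the enrichment nowhere else.

\paragraph{Contexts.}
A \emph{name} is a variable or a label. Labels have wire types and are never
bound. A name is \emph{linear} if its type is not intuitionistic. A
\emph{context} $\Gamma$ is a finite set of typed names, so it merges the two
contexts $\Gamma;Q$ of~\cite{LMZ}, and $\sem\Gamma$ is the tensor of its types.
It is \emph{intuitionistic} if it has no linear names. We write $Q$ for a
context of labels, and call a term \emph{closed} if it has no free variables.

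Say that $\Gamma$ \emph{splits into} $\Gamma_1,\dots,\Gamma_r$, where $r\ge0$,
if each $\Gamma_i\subseteq\Gamma$ and each linear name of $\Gamma$ lies in
exactly one $\Gamma_i$. The \emph{wiring}
$w:\sem\Gamma\to\bigotimes_i\sem{\Gamma_i}$ copies or discards each
intuitionistic name as required and permutes the factors. We write $w$ for every
wiring, since its source and target contexts determine it. It is intuitionistic
if $\Gamma$ is. The comonoid laws and the homomorphism property give, name by
name:
\begin{itemize}
\item[(W1)] If $\Gamma$ splits into $(\Gamma_i)$ and each $\Gamma_i$ into
$(\Gamma_{ij})$, then $\Gamma$ splits into $(\Gamma_{ij})$ and
$(\bigotimes_i w)\circ w=w$.
\item[(W2)] For each $x:A$ in $\Gamma$ let $e_x:\sem{Y_x}\to\sem A$, where the
contexts $Y_x$ are disjoint, and $Y_x$ and $e_x$ are intuitionistic whenever $A$
is. Then
$w\circ\bigotimes_{x\in\Gamma}e_x=\big(\bigotimes_i\bigotimes_{x\in\Gamma_i}e_x\big)\circ w$.
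\end{itemize}

\paragraph{Diagrams.}
A \emph{labelled diagram} $S:Q\to Q'$ is a morphism of $\M$ between the
corresponding tensors of wire objects. Applying $E$ gives
$\sem S:\sem Q\to\sem{Q'}$, compatibly with composition, tensor and symmetry.
A \emph{label tuple} $\vl$ is built from distinct labels by $*$ and pairing. If
it has labels $Q$ and type $T$, it denotes a permutation
$\sem{\vl}:\sem Q\cong\sem T$. Given also $S:Q\to Q'$ and a tuple $\vl'$ with
labels $Q'$ and type $U$, there is a \emph{literal} $(\vl,S,\vl')$, which has no
free names. The morphism
\[\phi(\vl,S,\vl')=\sem{\vl'}\circ\sem S\circ\sem{\vl}^{-1}:\sem T\to\sem U\]
is unchanged by renaming labels. We write
$\ulcorner\phi\urcorner:I\to(\sem T\multimap\sem U)$ for its currying.

\paragraph{Terms.}
A term is a name, an operation or a binder, as in Figure~\ref{fig:syntax}.
We allow abstractions $\lambda^A\{p_i.m_i\}_i$ over four lists of patterns:
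$(x)$ for any $A$; $(*)$ for $I$; $(\langle x,y\rangle)$ for a tensor; and
$(\kw{left}x,\kw{right}y)$ for a sum. If $Z_i$ is the context of variables of
$p_i$, then $p_i$ denotes an identity or an injection
$\iota_i:\sem{Z_i}\to\sem A$, and the $\iota_i$ form a coproduct cocone. Since
$\sem\Gamma\otimes-$ preserves coproducts, any morphisms
$f_i:\sem\Gamma\otimes\sem{Z_i}\to\sem B$ determine a unique
$\Lambda(f_i)_i:\sem\Gamma\to\sem{A\multimap B}$ with
\begin{equation}\label{eq:beta}
\ev\circ(\Lambda(f_i)_i\otimes\iota_j)=f_j\qquad\text{for all }j.
\end{equation}

\begin{figure}[t]
\centering\small
$\begin{array}{llll}
\toprule
\text{Operation}&\text{Argument types}&\text{Type}&\text{Morphism }o\\
\midrule
{*}&\text{none}&I&\id\\
\langle m,n\rangle&A,\ B&A\otimes B&\id\\
\kw{left}_{A,B}m&A&A+B&\mathrm{inl}\\
\kw{right}_{A,B}m&B&A+B&\mathrm{inr}\\
(\vl,S,\vl')&\text{none}&\Diag(T,U)&\ulcorner\phi(\vl,S,\vl')\urcorner^\dagger\\
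\square_A m&0&A&\text{the initial map}\\
m\,n&A\multimap B,\ A&B&\ev\\
\kw{force}m&\bang A&A&\epsilon\\
\kw{box}_T m&\bang(T\multimap U)&\Diag(T,U)&\id\\
\kw{apply}(m,n)&\Diag(T,U),\ T&U&\ev\circ(\epsilon\otimes\id)\\
\midrule
\text{Binder}&\text{Bound variables }Z_i&\text{Type }C&\text{Action }\beta\\
\midrule
\lambda^A\{p_i.m_i\}_i&\text{those of }p_i&A\multimap B&\Lambda\\
\kw{lift}m&\text{none}&\bang B&(-)^\dagger\\
\kw{rec}x^{\bang B}.m&x:\bang B&B&\fix\\
\bottomrule
\end{array}$
\[
\frac{\Gamma\text{ splits into }\{x:A\}}{\Gamma\vdash x:A}\,\text{(name)}\qquad
\frac{(\Gamma_i\vdash m_i:A_i)_i\quad\Gamma\text{ splits into }(\Gamma_i)}
     {\Gamma\vdash o(m_i)_i:A}\,\text{(op)}\qquad
\frac{(\Gamma,Z_i\vdash m_i:B)_i}{\Gamma\vdash b(m_i)_i:C}\,\text{(bind)}
\]
\caption{The calculus. The first five operations are the \emph{constructors}.
For $\kw{lift}$ and $\kw{rec}$, the context $\Gamma$ in (bind) must be
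intuitionistic.}\label{fig:syntax}
\end{figure}

A derivation $\pi$ with immediate subderivations $\pi_i$ denotes
\[
w\quad\text{(name)},\qquad
o\circ\Big(\bigotimes\nolimits_i\sem{\pi_i}\Big)\circ w\quad\text{(op)},\qquad
\beta(\sem{\pi_i})_i\quad\text{(bind)}.
\]
Every binder is natural in its context:
\begin{equation}\label{eq:nat}
\beta(f_i)_i\circ h=\beta\big(f_i\circ(h\otimes\id)\big)_i .
\end{equation}
For abstractions this holds for all $h$, by uniqueness in \eqref{eq:beta}. For
$\kw{lift}$ and $\kw{rec}$ it holds for intuitionistic $h$, by \eqref{eq:dagger}
and Lemma~\ref{lem:fix}(b).

\paragraph{Evaluation.}
The \emph{values} are the names, the abstractions, the terms $\kw{lift}m$, and
the constructors applied to values. A \emph{configuration} $(S,m)$ is
well-typed, written $Q\vdash(S,m):A;Q'$, if $S:Q\to Q'',Q'$ and
$Q''\vdash m:A$ for some $Q''$ disjoint from $Q'$. It then denotes
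$(\sem m\otimes\id)\circ\sem S$.

The relation $(S,m)\Downarrow(S',v)$ is defined inductively. Labels,
abstractions and terms $\kw{lift}m$ evaluate to themselves. An operation first
evaluates its arguments from left to right, passing the diagram along. A
constructor then returns. Any other operation, and any $\kw{rec}$ term, takes
one of the following steps and evaluates the result. The first three leave the
diagram unchanged.
\begin{enumerate}
\item $(\lambda\{p_i.m_i\}_i)\,(p_j\theta)\leadsto m_j\theta$, where $\theta$
substitutes values for the variables of $p_j$.
\item $\kw{force}(\kw{lift}n)\leadsto n$.
\item $\kw{rec}x.n\leadsto n[\kw{lift}\kw{rec}x.n/x]$.
\item $(S,\kw{apply}((\vl,D,\vl'),\vk))\leadsto((D'\otimes\id)\circ S,\vk')$,
where $(\vk,D',\vk')$ is a renaming of $(\vl,D,\vl')$ with $\vk'$ fresh.
\item $(S,\kw{box}_T(\kw{lift}n))\leadsto(S,(\vl,D,\vl'))$, where
$Q\vdash\vl:T$ is fresh and $(\id_Q,n\,\vl)\Downarrow(D,\vl')$.
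\end{enumerate}
The error rules report a free variable, or an evaluated subterm whose shape
does not fit the required step, and they propagate errors from premises.

\paragraph{Recovering ECLNL.}
The four remaining term formers of~\cite{LMZ}, namely $\kw{let}$, sequencing,
$\kw{let}$ for pairs and $\kw{case}$, are notation for applying an abstraction
with one of the four pattern lists to the term being inspected. Their typing
rules, denotations and evaluation rules are exactly those of that application.
Our rule (op) also permits unused intuitionistic names. This adds no judgements,
since in either system intuitionistic names can be added to every context of a
derivation (\emph{weakening}). So every derivation in~\cite{LMZ} is one of ours,
with the same denotation, and ECLNL terms have the same typings and evaluations
in both systems.

\subsection{Soundness}

Inspection of the three rules shows that if $\Gamma\vdash m:A$, then $\Gamma$
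splits into the single context $\fv(m)$ of free names of $m$. Moreover, the
types of these names determine the types of $m$ and of all its subterms. We may
therefore define $|m|:\sem{\fv(m)}\to\sem A$ from the term alone:
\[
|x|=\id,\qquad
|o(m_i)_i|=o\circ\Big(\bigotimes\nolimits_i|m_i|\Big)\circ w,\qquad
|b(m_i)_i|=\beta(|m_i|\circ w)_i .
\]
A closed value of intuitionistic type is built by pairing and injections from
$*$, literals and terms $\kw{lift}n$. So, by \eqref{eq:dagger}:
\begin{itemize}
\item[(V)] A closed value $v$ of intuitionistic type has no free labels, and
$|v|$ is intuitionistic.
\end{itemize}

A \emph{substitution} $\theta$ for $\Gamma$ assigns closed values
$Q_x\vdash x\theta:A$ to some of the variables $x:A$ of $\Gamma$, with the $Q_x$
disjoint from each other and from $\Gamma$. It fixes all other names. Let
$\Gamma\theta$ result from replacing each such $x$ by $Q_x$, and put
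$|\theta|=\bigotimes_{x\in\Gamma}|x\theta|:\sem{\Gamma\theta}\to\sem\Gamma$.
By (V), property (W2) applies to $|\theta|$, and $\Gamma\theta$ and $|\theta|$
are intuitionistic if $\Gamma$ is.

\begin{lemma}\label{lem:key}
If $\pi$ derives $\Gamma\vdash m:A$ and $\theta$ is a substitution for $\Gamma$,
then $\Gamma\theta\vdash m\theta:A$ and
\[\sem\pi\circ|\theta|=|m\theta|\circ w .\]
\end{lemma}
\begin{proof}
By induction on $\pi$. For (name), the typing follows by weakening, and the
equation is (W2).

For (op), let $\theta_i$ be the restriction of $\theta$ to $\Gamma_i$. Then
$\Gamma\theta$ splits into $(\Gamma_i\theta_i)$, which gives the typing. By
(W2), the induction hypothesis and (W1),
\[
\sem\pi\circ|\theta|
=o\circ\bigotimes\nolimits_i(\sem{\pi_i}\circ|\theta_i|)\circ w
=o\circ\bigotimes\nolimits_i(|m_i\theta|\circ w)\circ w
=|m\theta|\circ w .
\]

For (bind), regard $\theta$ as a substitution for $\Gamma,Z_i$ that fixes $Z_i$.
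The same rule gives the typing. By \eqref{eq:nat}, the induction hypothesis
with (W1), and \eqref{eq:nat} again,
\[
\sem\pi\circ|\theta|
=\beta\big(\sem{\pi_i}\circ(|\theta|\otimes\id)\big)_i
=\beta\big(|m_i\theta|\circ w\circ(w\otimes\id)\big)_i
=|m\theta|\circ w .
\]
For $\kw{lift}$ and $\kw{rec}$ both uses of \eqref{eq:nat} are allowed, because
$|\theta|$ and $w$ are then intuitionistic.
\end{proof}

\begin{theorem}[Soundness]\label{thm:main}
Any two derivations of a judgement have the same denotation. If
$Q\vdash(S,m):A;Q'$, then $(S,m)$ does not evaluate to an error, and
$(S,m)\Downarrow(S',v)$ implies
\[Q\vdash(S',v):A;Q'\qquad\text{and}\qquad\sem{(S,m)}=\sem{(S',v)}.\]
\end{theorem}
\begin{proof}
For empty $\theta$, Lemma~\ref{lem:key} gives $\sem\pi=|m|\circ w$, which does
not depend on $\pi$. We write it as $\sem m$. For general $\theta$, the lemma
now reads
\begin{equation}\label{eq:subst}
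\sem{m\theta}=\sem m\circ|\theta| .
\end{equation}
Call a passage from one configuration to another \emph{correct} if every typing
of the first is a typing of the second, with the same denotation. Correct
passages compose. We show by induction on evaluations that they are correct.

Suppose that an argument $m_j$ of an operation is evaluated, with
$(S,m_j)\Downarrow(S',v_j)$. The configuration $(S,m_j)$ is well-typed once the
labels of the other arguments are added to $Q'$. The denotation of
$(S,o(m_i)_i)$ is $\sem{(S,m_j)}$ followed by a morphism that depends only on
$o$ and the other arguments. So, by induction, replacing $S$ and $m_j$ by $S'$
and $v_j$ is correct. It remains to check the five steps. In steps 1 and 3, the
typing comes from Lemma~\ref{lem:key}.
\begin{enumerate}
\item The argument denotes $\iota_j\circ|\theta|$. By \eqref{eq:beta} and
\eqref{eq:subst}, the application denotes
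$\sem{m_j}\circ(\id\otimes|\theta|)=\sem{m_j\theta}$.
\item We have $\epsilon\circ\sem n^\dagger=\sem n$.
\item The context is empty, so
$\sem{\kw{rec}x.n}=\sem n\circ\sem{\kw{rec}x.n}^\dagger
=\sem{n[\kw{lift}\kw{rec}x.n/x]}$ by Lemma~\ref{lem:fix}(a) and \eqref{eq:subst}.
\item The term denotes
$\phi(\vl,D,\vl')\circ\sem{\vk}=\phi(\vk,D',\vk')\circ\sem{\vk}
=\sem{\vk'}\circ\sem{D'}$. The step moves the factor $\sem{D'}$ from the term
into the diagram.
\item We have $Q\vdash(\id_Q,n\,\vl):U;\emptyset$. By induction the literal is
well-typed, and $\ev\circ(\sem n\otimes\sem{\vl})=\sem{\vl'}\circ\sem D$. Thus
$\sem n=\ulcorner\phi(\vl,D,\vl')\urcorner$, and both terms denote
$\sem n^\dagger$.
\end{enumerate}
It follows that every configuration in a derivation of an error would be
well-typed, and hence closed. But a closed value of type $A\multimap B$,
$\bang A$ or $\Diag(T,U)$ is an abstraction, a lifted term or a literal,
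respectively, and none has type $0$. A closed value matches a pattern in any
list for its type. Closed values of an $\M$-type are label tuples, and two of
the same type differ by a renaming. So no error can be raised.
\end{proof}

\begin{remark}\label{rem:constants}
The calculus of~\cite{LMZ} also has constants, whose denotations and evaluation
rules are left open. A constant is a constructor without arguments. The proof
above covers constants provided that those of intuitionistic type denote
intuitionistic morphisms, so that (V) holds, and that the steps supplied for
them are correct. For error freeness, a step must be supplied wherever
evaluation inspects a constant. Some such assumption is unavoidable: if $c:I$
denotes $\bot$ in the domain model below, then $(\lambda x.{*})\,c$ denotes
$\bot$ but evaluates to $*$.
\end{remark}

\section{Computational adequacy}\label{sec:adequacy}

We now restrict to the CLNL calculus, which has no wire types, labels or
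diagrams, and write $m\Downarrow v$ for evaluation. Theorem~\ref{thm:main}
applies with $\M$ trivial. We also omit constants, for which the relations
of~\cite{LMZ} have no clause.

\begin{definition}
A model with recursion is \emph{ordered} if the hom-sets of $\CC$ are
$\omega$-cpos with least elements $\bot$; composition, $\otimes$, $\bang$,
currying and copairing are continuous; and composition and $\otimes$ preserve
$\bot$ in each argument.
\end{definition}

The adequacy theorem of~\cite{LMZ} concerns the lifting adjunction between cpos
and pointed cpos with strict maps. With the pointwise order, that model is
ordered and has $\id_I\ne\bot$.

Fix an ordered model. For $k\in\mathbb N$, define the \emph{truncation}
$\sem\pi_k$ in the same way as $\sem\pi$, but with $K_f^k(\bot)$ in place of
$\fix f$.

\begin{lemma}\label{lem:limit}
The truncations $\sem\pi_k$ form an increasing chain with supremum $\sem\pi$.
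\end{lemma}
\begin{proof}
We first show $\fix f=\bigvee_kK_f^k(\bot)$, by the argument of Smyth and
Plotkin~\cite{SP}. Define a chain of endomorphisms of $\Omega_\Phi$ by
$e_0=\bot$ and
$e_{k+1}=\omega_\Phi\circ(\id\otimes\bang e_k)\circ\omega_\Phi^{-1}$. Its
supremum is an endomorphism of the initial algebra, so it is the identity.
By \eqref{eq:hylo} and induction on $k$, we have
$\sigma_f\circ e_k\circ\gamma_\Phi=K_f^k(\bot)$, and the claim follows.

Now use induction on $\pi$. Every clause other than $\kw{rec}$ applies a fixed
continuous function to the denotations of the premises. For $\kw{rec}$, the
morphism $K_f^k(\bot)$ is increasing in $k$ and continuous in $f$. So for any
chain $(f_k)$ we get $\bigvee_kK_{f_k}^k(\bot)=\fix\bigvee_kf_k$.
\end{proof}

\begin{definition}
By induction on $A$, we relate morphisms $f:I\to\sem A$ to closed values by
$\tleq_A$, and to closed terms by $\sleq_A$. We put $f\sleq m$ if $f=\bot$, or
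if $m\Downarrow v$ for some $v$ with $f\tleq v$. The relation $\tleq_0$ is
empty, and the others consist of exactly the following pairs:
\[
\begin{array}{ll}
\id\tleq_I{*};&\\
\mathrm{inl}\circ f\tleq_{A+B}\kw{left}v&\text{if }f\tleq_Av,\text{ and likewise for }\kw{right};\\
f\otimes g\tleq_{A\otimes B}\langle u,v\rangle&\text{if }f\tleq_Au\text{ and }g\tleq_Bv;\\
f\tleq_{A\multimap B}u&\text{if }\ev\circ(f\otimes g)\sleq_Bu\,v\text{ whenever }g\tleq_Av;\\
f^\dagger\tleq_{\bang A}\kw{lift}m&\text{if }f\sleq_Am.
\end{array}
\]
\end{definition}

Three facts are immediate. If $f\tleq v$, then $f\sleq v$. If $m\leadsto m'$ and
$f\sleq m'$, then $f\sleq m$. If $f\tleq_Pv$ for an intuitionistic type $P$,
then $f$ is intuitionistic.

\begin{lemma}\label{lem:fundamental}
Fix $k$. Let $\pi$ derive $\Gamma\vdash m:A$, let $\rho_x\tleq x\theta$ for each
$x$ in $\Gamma$, and put $\rho=\bigotimes_x\rho_x$. Then
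$\sem\pi_k\circ\rho\sleq m\theta$.
\end{lemma}
\begin{proof}
By induction on $\pi$. By the third fact, (W2) applies to $\rho$. This settles
(name).

For (op), the induction hypothesis and (W2) give
$\sem\pi_k\circ\rho=o\circ\bigotimes_if_i$ with $f_i\sleq m_i\theta$. If some
$f_i$ is $\bot$, so is the composite. Otherwise $m_i\theta\Downarrow v_i$ with
$f_i\tleq v_i$, and it suffices to show $o\circ\bigotimes_if_i\sleq o(v_i)_i$.
For the constructors and for application, this is a clause of the definition.
For $\kw{force}$ it follows from $\epsilon\circ f^\dagger=f$. The case of
$\square$ cannot occur, since $\tleq_0$ is empty.

For an abstraction, let $g\tleq v$. By the definition of $\tleq$, for some $j$
we have $v=p_j\theta'$ and $g=\iota_j\circ\rho'$, with $\rho'$ related to
$\theta'$ as in the statement. By \eqref{eq:beta} and the induction hypothesis,
\[
\ev\circ\big((\sem\pi_k\circ\rho)\otimes g\big)
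=\sem{\pi_j}_k\circ(\rho\otimes\rho')\sleq m_j\theta\theta' .
\]
Since $(m\theta)\,v\leadsto m_j\theta\theta'$, this shows
$\sem\pi_k\circ\rho\tleq m\theta$.

For $m=\kw{lift}n$, we have
$\sem\pi_k\circ\rho=(\sem{\pi_1}_k\circ\rho)^\dagger\tleq\kw{lift}n\theta$.

For $m=\kw{rec}x.n$, put $f=\sem{\pi_1}_k$ and $g_j=K_f^j(\bot)\circ\rho$. Then
$g_0=\bot\sleq m\theta$. If $g_j\sleq m\theta$, then
$g_j^\dagger\tleq\kw{lift}m\theta$. As $\rho$ is intuitionistic, the induction
hypothesis gives
\[g_{j+1}=f\circ(\rho\otimes g_j^\dagger)\sleq n\theta[\kw{lift}m\theta/x],\]
and hence $g_{j+1}\sleq m\theta$. So $\sem\pi_k\circ\rho=g_k\sleq m\theta$.
\end{proof}

\begin{theorem}[Adequacy]\label{thm:adequacy}
Consider an ordered model with $\id_I\ne\bot$, and a CLNL term
$\emptyset\vdash m:A$. If $\sem m\ne\bot$, then $m$ terminates. If $A$ is
intuitionistic, the converse also holds.
\end{theorem}
\begin{proof}
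Let $\pi$ derive the judgement. If $\sem m\ne\bot$, then some
$\sem\pi_k\ne\bot$ by Lemma~\ref{lem:limit}. Lemma~\ref{lem:fundamental} gives
$\sem\pi_k\sleq m$, so $m$ terminates. Conversely, if $A$ is intuitionistic and
$m\Downarrow v$, then Theorem~\ref{thm:main} and (V) give
$\diamond\circ\sem m=\diamond\circ\sem v=\id_I\ne\bot$. Hence $\sem m\ne\bot$.
\end{proof}

\begin{remark}
The theorem does not extend to ECLNL with this semantics. Let
$n=\kw{rec}y.\kw{force}y$, of type $I\multimap I$, and let
$m=(\lambda x.{*})\,(\kw{box}_I(\kw{lift}n))$. Then
$\sem m=\diamond\circ\sem n^\dagger=\id_I$. But evaluating the box requires
evaluating $n$, which diverges.
\end{remark}

\section{Conclusion and Future Work}

Soundness of the ECLNL calculus rests on two facts: intuitionistic morphisms
commute with wirings, and binders are natural in their contexts. A new operation
or binder with the same form therefore adds no case to Lemma~\ref{lem:key}, as
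long as (V) is preserved. Adequacy of the CLNL calculus needs continuity of the
semantics, but no closure of the logical relation under limits.

Two questions lie outside this argument. With recursive types, the relation can
no longer be defined by induction on types, and it would be useful to know
whether truncation still replaces admissibility. An adequate semantics for the
whole of ECLNL would have to interpret $\kw{box}$ as a partial map, rather than
as an isomorphism.

\begin{thebibliography}{99}\small
\bibitem{Benton} P.~N. Benton. A mixed linear and non-linear logic: proofs,
terms and models. In \emph{CSL 1994}, LNCS 933, 1995.
\bibitem{BW} P.~N. Benton and P.~Wadler. Linear logic, monads and the lambda
calculus. In \emph{LICS}, 1996.
\bibitem{CLV} K.~Chardonnet, L.~Lemonnier and B.~Valiron. Semantics for a
Turing-complete reversible programming language with inductive types.
arXiv:2309.12151.
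\bibitem{FPT} M.~Fiore, G.~Plotkin and D.~Turi. Abstract syntax and variable
binding. In \emph{LICS}, 1999.
\bibitem{FR} M.~Fiore and S.~Ranchod. Substructural abstract syntax with
variable binding and single-variable substitution. arXiv:2505.24812.
\bibitem{Freyd} P.~Freyd. Algebraically complete categories. In \emph{Category
Theory (Como, 1990)}, Lecture Notes in Mathematics 1488, 1991.
\bibitem{LMZ} B.~Lindenhovius, M.~Mislove and V.~Zamdzhiev. Enriching a
linear/non-linear lambda calculus: a programming language for string diagrams.
In \emph{LICS}, 2018. Theorem numbers refer to arXiv:1804.09822.
\bibitem{FPC} B.~Lindenhovius, M.~Mislove and V.~Zamdzhiev. LNL-FPC: the
linear/non-linear fixpoint calculus. \emph{Logical Methods in Computer Science}
17(2), 2021.
\bibitem{LMZ23} B.~Lindenhovius, M.~Mislove and V.~Zamdzhiev. Semantics for a
lambda calculus for string diagrams. HAL preprint hal-03018467.
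\bibitem{PSV} M.~Pagani, P.~Selinger and B.~Valiron. Applying quantitative
semantics to higher-order quantum computing. In \emph{POPL}, 2014.
\bibitem{Plotkin77} G.~D. Plotkin. LCF considered as a programming language.
\emph{Theoretical Computer Science} 5, 1977.
\bibitem{Plotkin85} G.~D. Plotkin. Denotational semantics with partial
functions. Lecture notes, CSLI Summer School, 1985.
\bibitem{RS} F.~Rios and P.~Selinger. A categorical model for a quantum circuit
description language. In \emph{QPL 2017}, EPTCS 266. arXiv:1706.02630.
\bibitem{SP} M.~B. Smyth and G.~D. Plotkin. The category-theoretic solution of
recursive domain equations. \emph{SIAM Journal on Computing} 11, 1982.
\bibitem{Zam} V.~Zamdzhiev. Computational adequacy for substructural lambda
calculi. arXiv:2005.05433, 2020.
\end{thebibliography}

\end{document}
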